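\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Strong freezing limits for Bessel processes]{A short proof of the strong
limiting laws for multivariate Bessel processes in the freezing regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multivariate Bessel processes are diffusions on Weyl chambers which model
repelling particles. Andraus and Voit proved that if the multiplicity $k$ tends
to $\infty$ and the process starts in $\sqrt k\cdot x+y$ with an interior point
$x$, then on compact time intervals it a.s.\ stays at a bounded distance from
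$\sqrt k$ times the solution of an ODE. We give a short proof of this law. The
Brownian path plus a suitable multiple of the ODE solution solves the Bessel SDE
exactly, with slightly changed multiplicities, and the inequality between the
arithmetic and geometric means controls the effect of this change. No stopping
times, Lipschitz constants of the drift, Picard iterations or Gronwall estimates
occur. One computation covers all root systems, both freezing regimes of type $B$,
and all $k>0$, and it yields an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}

Systems of $N$ Brownian particles on the line with a repulsion of
Calogero-Moser-Sutherland type are modelled by multivariate Bessel processes,
also known as radial Dunkl processes. Such a process is specified by a root
system and a multiplicity $k$, which measures the strength of the repulsion. In
the freezing regime $k\to\infty$, the rescaled motion becomes deterministic.
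The subject of this paper is the almost sure form of this fact, due to Andraus
and Voit \cite{AV}.

We first fix the notation. Let $R\subset\mathbb R^N$ be a reduced root system
with positive roots $R_+$ and reflections $\sigma_\alpha$ ($\alpha\in R$). The
closed Weyl chamber is
\[C:=\{z\in\mathbb R^N:\ \ip{\alpha}{z}\ge0\ \text{ for all }\alpha\in R_+\},\]
and its interior $C^\circ$ is given by the strict inequalities. A multiplicity
is a family $k=(k_\alpha)_{\alpha\in R}$ of nonnegative numbers which is
invariant under the reflections. For any nonnegative family
$(k_\alpha)_{\alpha\in R_+}$, invariant or not, we put
\begin{equation}\label{def-H}
H_k(z):=\sum_{\alpha\in R_+}\frac{k_\alpha}{\ip{\alpha}{z}}\,\alpha,
\qquad \gamma(k):=\sum_{\alpha\in R_+}k_\alpha,
\end{equation}
where terms with $k_\alpha=0$ are omitted. The norm $\|\cdot\|$ is Euclidean, and
all processes are driven by one $N$-dimensional Brownian motion $(B_t)_{t\ge0}$
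with $B_0=0$. As in \cite{AV}, they are defined through the following standard
result; see \cite{CL,CGY} and, for this form, Theorem 1 and its proof in the
extended version of \cite{Dem}.

\begin{theorem}\label{SDE-basic}
Let $k$ be a multiplicity with $k_\alpha>0$ for all $\alpha$, and let $X_0\in C$.
Then
\begin{equation}\label{SDE}
X_t=X_0+B_t+\int_0^tH_k(X_s)\,ds\qquad(t\ge0)
\end{equation}
has a unique continuous $C$-valued strong solution, the Bessel process with
multiplicity $k$. Almost surely, $X_s\in C^\circ$ for almost all $s$, and the
integrals in \eqref{SDE} converge absolutely.
\end{theorem}

For the root system $A_{N-1}$, the multiplicity is a single number $k$, and $X$
is a Dyson Brownian motion. For fixed starting points, Andraus, Katori, and
Miyashita \cite{AKM1} described the weak limit for $k\to\infty$ by the zeros of
Hermite polynomials; see \cite{AKM2} for type $B_N$. Now let
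$(X_{t,k})_{t\ge0}$ start in $\sqrt k\cdot x+y\in C^\circ$ for $k\ge k_0\ge1/2$,
where $x\in C^\circ$, and let $\phi(t,x)$ solve $\dot\phi=H_1(\phi)$ with start
in $x$. The main result of \cite{AV}, Theorem 2.4 there, states that for all
$t>0$,
\begin{equation}\label{AV-law}
\sup_{0\le s\le t,\ k\ge k_0}\|X_{s,k}-\sqrt k\,\phi(s,x)\|<\infty
\qquad\text{a.s.}
\end{equation}
Theorems 3.5, 3.7, and 5.5 of \cite{AV} are the counterparts for two regimes of
type $B_N$ and for type $D_N$. Laws of this kind are the input for the functional
central limit theorems of Voit and Woerner \cite{VW1}.

The difficulty in \eqref{AV-law} is the singularity of the drift on $\partial C$.
In \cite{AV} it is handled by localization. An analysis of the smallest gap
between the particles shows that $\phi$ remains in a set on which the drift is
Lipschitz. The Picard iterates of the SDE and of the ODE are compared until the
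rescaled process leaves this set. Finally, an exit before time $t$ is ruled out
for $k$ above a threshold which depends on the Brownian path. One can replace the
Picard iteration by Gronwall's lemma, as is usual for small random perturbations
\cite[Ch.~2]{FW}, but the localization remains, and the values of $k$ below the
threshold need an additional bound. A different approach, through elementary
symmetric polynomials and martingale estimates, is due to Nakano, Trinh, and
Wang \cite{NTW}. It admits starting points on the boundary, and it gives
convergence in probability rather than \eqref{AV-law}.

Our proof does not localize. We compare $X_{s,k}$ with the explicit path
\[Y_s:=(\sqrt k+\mu)\,\phi(s,x)+B_s,\]
where $\mu$ does not depend on $k$ and is large enough to keep $Y$ inside the
chamber. This path solves \eqref{SDE} with time-dependent multiplicities whose
square roots lie between $\sqrt k$ and $\sqrt k+2\mu$. On the other hand, two
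solutions of \eqref{SDE} move apart only as much as the square roots of their
multiplicities differ. These two observations give \eqref{AV-law}.

The second observation (Lemma \ref{comparison}) is a variant, for two different
multiplicities, of the monotonicity of the drift on which the theory of C\'epa
and L\'epingle \cite{CL} rests. For one-dimensional Bessel processes, an estimate
of this kind, with the difference of the multiplicities in place of the squared
difference of their square roots, is Lemma 3.4 of Chen and Margarint \cite{CM},
who credit parts of it to H.~Elad Altman. The growth of $\|\phi\|^2$ and the
gradient structure of the ODE, which we use in Lemma \ref{ODE}, appear in
\cite{VW1,VW2}. The contribution of this paper is the comparison with $Y$, which
we have not seen elsewhere. Apart from Theorem \ref{SDE-basic} and basic facts
on ODEs, everything needed for the limiting laws is proved below.

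Section 2 contains the proof, for an arbitrary root system. In Section 3 we read
off the four limiting laws of \cite{AV}. Section 4 adds a short consequence for
starting points on the boundary.

\section{Strong limiting law for arbitrary root systems}

We fix multiplicities $m$ and $r$ with $m_\alpha+r_\alpha>0$ for all $\alpha$,
and we consider the freezing regime
\[k=\kappa\, m+r,\qquad \kappa\to\infty.\]
The law \eqref{AV-law} belongs to $m=1$, $r=0$. We begin by checking that the
deterministic limit is well defined.

\begin{lemma}\label{ODE}
For $x\in C^\circ$, the solution $\phi(t,x)$ of $\dot\phi=H_m(\phi)$ with
$\phi(0,x)=x$ exists for all $t\ge0$ and remains in $C^\circ$.
\end{lemma}

\begin{proof}
Let $S:=\{\alpha\in R_+:m_\alpha>0\}$. The field $H_m$ is smooth on the open set
$U:=\{z:\ip{\alpha}{z}\ne0\text{ for }\alpha\in S\}$, and the maximal solution in
$U$ satisfies
\[\frac{d}{dt}\|\phi\|^2=2\gamma(m),\qquad
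\frac{d}{dt}\sum_{\alpha\in S}m_\alpha\ln\ip{\alpha}{\phi}=\|H_m(\phi)\|^2\ge0.\]
On a bounded time interval, the first identity bounds $\|\phi\|$, and hence each
of the logarithms, from above. The second then bounds each logarithm from below.
Thus $\phi$ stays in a compact subset of $U$ on such intervals, and so it exists
for all $t\ge0$.

It remains to exclude the walls with $m_\alpha=0$, if there are any. The field
$H_m$ commutes with $\sigma_\alpha$. If $\ip{\alpha}{\phi}$ vanished at some
time, then the solutions $\phi$ and $\sigma_\alpha\phi$ would agree at that time,
and hence at time $0$. This contradicts $x\in C^\circ$.
\end{proof}

Next we compare two paths with the same noise and different multiplicities.

\begin{lemma}\label{comparison}
Let $X,Y:[0,t]\to C$ be paths such that $X-Y$ is absolutely continuous, and let
$\delta\ge0$. Assume that for almost all $s$ we have $X_s,Y_s\in C^\circ$ and
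\[\frac{d}{ds}(X_s-Y_s)=H_k(X_s)-H_{l(s)}(Y_s),\qquad
\sum_{\alpha\in R_+}\Bigl(\sqrt{k_\alpha}-\sqrt{l_\alpha(s)}\Bigr)^2\le\delta^2\]
with some numbers $k_\alpha,l_\alpha(s)\ge0$. Then
\[\|X_s-Y_s\|\le\|X_0-Y_0\|+\delta\sqrt{2s}\qquad(0\le s\le t).\]
\end{lemma}

\begin{proof}
For $a,b>0$ and $u,v\ge0$, the inequality between the arithmetic and geometric
means gives
\[(a-b)\Bigl(\frac ua-\frac vb\Bigr)=u+v-\Bigl(u\,\frac ba+v\,\frac ab\Bigr)
\le(\sqrt u-\sqrt v)^2.\]
Take $a=\ip{\alpha}{X_s}$, $b=\ip{\alpha}{Y_s}$, $u=k_\alpha$, $v=l_\alpha(s)$,
and sum over $\alpha\in R_+$. This yields
$\frac12\frac{d}{ds}\|X_s-Y_s\|^2\le\delta^2$ for almost all $s$, and hence
$\|X_s-Y_s\|^2\le\|X_0-Y_0\|^2+2\delta^2s$.
\end{proof}

Now let $x\in C$, $y\in\mathbb R^N$, and $\kappa_0>0$ be such that
$\sqrt\kappa\cdot x+y\in C$ for $\kappa\ge\kappa_0$. For these $\kappa$, we write
$(X_{t,\kappa})_{t\ge0}$ for the solution of \eqref{SDE} with
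\begin{equation}\label{data}
k=\kappa\,m+r,\qquad X_{0,\kappa}=\sqrt\kappa\cdot x+y.
\end{equation}
Each of these processes is determined only up to a null set. A supremum over all
real $\kappa$, as in \eqref{AV-law}, therefore presupposes a choice of versions.
There is a canonical choice, which we adopt from now on.

\begin{corollary}\label{version}
The processes $(X_{t,\kappa})_{t\ge0}$ have versions for which
$(t,\kappa)\mapsto X_{t,\kappa}$ is a.s.\ continuous.
\end{corollary}

\begin{proof}
The function $u\mapsto\sqrt{u^2m_\alpha+r_\alpha}$ has slope at most
$\sqrt{m_\alpha}$. For fixed $\kappa,\kappa'\ge\kappa_0$, Lemma \ref{comparison}
thus shows that a.s.
\begin{equation}\label{lip}
\|X_{t,\kappa}-X_{t,\kappa'}\|\le|\sqrt\kappa-\sqrt{\kappa'}|\cdot
\bigl(\|x\|+\sqrt{2t\gamma(m)}\bigr)\qquad\text{for all }t\ge0.
\end{equation}
Outside one null set, the family indexed by the rational $\kappa\ge\kappa_0$ hence
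extends continuously to $[\kappa_0,\infty[$. By \eqref{lip} with rational
$\kappa'\to\kappa$, the extension agrees a.s.\ with $(X_{t,\kappa})_{t\ge0}$ for
each fixed $\kappa$.
\end{proof}

By \eqref{lip}, any versions which solve all the SDEs outside a common null set
are continuous in this sense, so they are covered as well. We can now prove the
limiting law.

\begin{theorem}\label{SLLN}
Let $x\in C^\circ$, and consider the Bessel processes with the data \eqref{data}.
For $t>0$ put
\[\mu:=\max_{0\le s\le t,\ \alpha\in R_+}
\frac{|\ip{\alpha}{B_s}|}{\ip{\alpha}{\phi(s,x)}}.\]
Then almost surely, for all $s\in[0,t]$ and all $\kappa\ge\kappa_0$,
\begin{equation}\label{bound}
\|X_{s,\kappa}-\sqrt\kappa\,\phi(s,x)\|\le\|B_s+\mu\,\phi(s,x)\|+\|y-\mu x\|
+\sqrt{2s\bigl(4\mu^2\gamma(m)+\gamma(r)\bigr)}.
\end{equation}
Consequently,
\[\sup_{0\le s\le t,\ \kappa\ge\kappa_0}
\|X_{s,\kappa}-\sqrt\kappa\,\phi(s,x)\|<\infty\qquad\text{a.s.},\]
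and $X_{t,\kappa}/\sqrt\kappa\to\phi(t,x)$ for $\kappa\to\infty$, locally
uniformly in $t$, almost surely and in probability.
\end{theorem}

\begin{proof}
Write $\phi_s:=\phi(s,x)$. By Lemma \ref{ODE} and continuity, $\mu$ is finite.
Fix $\kappa$ and a sample point at which $X_s:=X_{s,\kappa}$ has the properties
in Theorem \ref{SDE-basic}. For $s\in[0,t]$ put
\[\lambda:=\sqrt\kappa+\mu,\qquad Y_s:=\lambda\phi_s+B_s,\qquad
p_\alpha(s):=\frac{\ip{\alpha}{Y_s}}{\ip{\alpha}{\phi_s}}
=\lambda+\frac{\ip{\alpha}{B_s}}{\ip{\alpha}{\phi_s}}.\]
Both $\lambda$ and $p_\alpha(s)$ lie in $[\sqrt\kappa,\sqrt\kappa+2\mu]$. In
particular $Y_s\in C^\circ$, and by \eqref{def-H},
\[\lambda H_m(\phi_s)=H_{l(s)}(Y_s)\qquad\text{with}\qquad
l_\alpha(s):=m_\alpha\,\lambda\,p_\alpha(s).\]
The Brownian motion cancels in $X-Y$, so that
\[X_s-Y_s=y-\mu x+\int_0^s\bigl(H_k(X_u)-H_{l(u)}(Y_u)\bigr)\,du.\]
Moreover, as $k_\alpha=\kappa m_\alpha+r_\alpha$,
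\[0\le\sqrt{l_\alpha(s)}-\sqrt{\kappa m_\alpha}\le2\mu\sqrt{m_\alpha},\qquad
0\le\sqrt{k_\alpha}-\sqrt{\kappa m_\alpha}\le\sqrt{r_\alpha},\]
and thus
$\bigl(\sqrt{k_\alpha}-\sqrt{l_\alpha(s)}\bigr)^2\le4\mu^2m_\alpha+r_\alpha$.
Lemma \ref{comparison} now gives
\[\|X_s-Y_s\|\le\|y-\mu x\|+\sqrt{2s\bigl(4\mu^2\gamma(m)+\gamma(r)\bigr)}.\]
Since $Y_s-\sqrt\kappa\,\phi_s=B_s+\mu\phi_s$, we obtain \eqref{bound}.

Hence, outside one null set, \eqref{bound} holds for all $t$ and all rational
$\kappa\ge\kappa_0$, and by continuity for all $\kappa\ge\kappa_0$. Its
right-hand side is bounded on $[0,t]$ and does not depend on $\kappa$. This
proves the remaining statements.
\end{proof}

\begin{remark}
The proof does not require $X$ to avoid $\partial C$, which it need not do when
some $k_\alpha$ is below $1/2$. It also does not matter that $\mu$ depends on the
whole path $(B_s)_{s\le t}$, as no stochastic integral occurs. Finally, $\mu$ is
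at most a deterministic multiple of $\max_{s\le t}\|B_s\|$, so the supremum in
Theorem \ref{SLLN} has moments of all orders.
\end{remark}

\section{Strong limiting laws for the root systems $A_{N-1}$, $B_N$, and $D_N$}

We now identify the four laws of \cite{AV} as cases of Theorem \ref{SLLN}. Let
$e_1,\ldots,e_N$ be the standard basis of $\mathbb R^N$.

For $A_{N-1}$ we have $R_+=\{e_i-e_j:i<j\}$ and $C=\{x_1\ge\ldots\ge x_N\}$. The
multiplicity is a number $k$, and the drift has the coordinates
\[H_k(x)_i=k\sum_{j\ne i}\frac1{x_i-x_j}.\]

For $B_N$ we have $R_+=\{e_i\}\cup\{e_i\pm e_j:i<j\}$ and
$C=\{x_1\ge\ldots\ge x_N\ge0\}$. The multiplicity $k=(k_1,k_2)$ takes the value
$k_1$ on the roots $e_i$ and $k_2$ on the others, and
\begin{equation}\label{drift-B}
H_k(x)_i=\frac{k_1}{x_i}
+k_2\sum_{j\ne i}\Bigl(\frac1{x_i-x_j}+\frac1{x_i+x_j}\Bigr).
\end{equation}

For $D_N$ we have $R_+=\{e_i\pm e_j:i<j\}$ and
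$C=\{x_1\ge\ldots\ge x_{N-1}\ge|x_N|\}$. With the constant multiplicity $k$, the
drift is \eqref{drift-B} with $k_1=0$ and $k_2=k$.

These are the drifts of \cite{AV}. The freezing regimes studied there correspond
to the following parameters, where $\nu>0$ in the second row and $k_2>0$ in the
third row are fixed.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
Result of \cite{AV} & $R$ & multiplicity & $\kappa$ & $m$ & $r$\\ \hline
Theorem 2.4 & $A_{N-1}$ & $k$ & $k$ & $1$ & $0$\\
Theorem 3.5 & $B_N$ & $(\nu\beta,\beta)$ & $\beta$ & $(\nu,1)$ & $(0,0)$\\
Theorem 3.7 & $B_N$ & $(k_1,k_2)$ & $k_1$ & $(1,0)$ & $(0,k_2)$\\
Theorem 5.5 & $D_N$ & $k$ & $k$ & $1$ & $0$
\end{tabular}
\end{center}
\medskip

In each row, $\dot\phi=H_m(\phi)$ is the dynamical system of \cite{AV}; in the
third row its solution is $\phi(t,x)_i=\sqrt{2t+x_i^2}$. The assumptions of
\cite{AV} are $x\in C^\circ$, $\kappa_0\ge1/2$, and
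$\sqrt\kappa\cdot x+y\in C^\circ$ for $\kappa\ge\kappa_0$, and they imply ours.
Hence Theorem \ref{SLLN} contains all four results, and in particular
\eqref{AV-law}.

\section{A limiting law for starting points on the boundary}

This section is not needed for the results above. We show that the almost sure
convergence, for which we now claim no rate, extends to $x\in\partial C$.
Lemma \ref{comparison} with $k=l=m$ gives
\begin{equation}\label{contraction}
\|\phi(t,x)-\phi(t,x')\|\le\|x-x'\|\qquad(t\ge0)
\end{equation}
for $x,x'\in C^\circ$. We use this to extend $\phi(t,\cdot)$ continuously to $C$,
where \eqref{contraction} remains valid. For a direct study of the ODEs of types
$A$, $B$, and $D$ with start on the boundary, see \cite{VW2}.

\begin{corollary}\label{boundary}
Let $x\in C$, and consider the Bessel processes with the data \eqref{data}. Then
almost surely, $X_{t,\kappa}/\sqrt\kappa\to\phi(t,x)$ for $\kappa\to\infty$,
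locally uniformly in $t$.
\end{corollary}

\begin{proof}
Fix a unit vector $w\in C^\circ$. For $n\in\mathbb N$, let $X^n_{t,\kappa}$ be the
processes with $x+w/n\in C^\circ$ in place of $x$. By Lemma \ref{comparison} with
$\delta=0$ and continuity in $\kappa$, almost surely
$\|X_{s,\kappa}-X^n_{s,\kappa}\|\le\sqrt\kappa/n$ for all $s$, $\kappa$, and $n$.
Theorem \ref{SLLN} for $X^n$ and \eqref{contraction} now show that almost surely,
for all $t$ and $n$,
\[\limsup_{\kappa\to\infty}\ \sup_{0\le s\le t}
\|X_{s,\kappa}/\sqrt\kappa-\phi(s,x)\|\le2/n.\qedhere\]
\end{proof}

\begin{remark}
For $x=0$, all processes start in the same point $y\in C$. Consider type
$A_{N-1}$ with $m=1$, $r=0$, and let $z\in C^\circ$ be the vector of the ordered
zeros of the Hermite polynomial of degree $N$ for the weight $e^{-u^2}$. By
Stieltjes' relations $z_i=\sum_{j\ne i}(z_i-z_j)^{-1}$ (see \cite[Section 6.7]{S}),
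we have $\phi(t,cz)=\sqrt{2t+c^2}\,z$ for $c>0$, as noted in \cite{AV}. Hence
$\phi(t,0)=\sqrt{2t}\,z$, and Corollary \ref{boundary} gives
$X_{t,k}/\sqrt k\to\sqrt{2t}\,z$. This is an almost sure and locally uniform
version of the law of \cite{AKM1} for a fixed starting point.
\end{remark}

\end{document}
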